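# Attraction versus persuasion with an arbitrary prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Au and Whitmeyer solved the game in which firms post signals that direct a consumer's search, assuming that quality is binary. We allow an arbitrary prior. A symmetric equilibrium always exists, and with three or more firms its distribution of effective values is unique. It is characterized by two ordinary persuasion problems. When it is not pure, it is implemented by mixing between one fixed signal and a one-parameter ordered family of signals. For a class of priors containing the binary one, we give the equilibrium in closed form.

## 1. The model and earlier results

There are $n\ge2$ firms. Their qualities are i.i.d. with law $F$ on $[0,\infty)$ and finite mean $\mu$, normalized so that $0\in\operatorname{supp}F$. Each firm posts a signal about its own quality. A consumer sees which signals are posted, searches at cost $c\in(0,\mu)$ per visit, and buys from one firm. Each firm maximizes its probability of sale.

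For a finite measure $L$, write $L(w)$ for its distribution function, $L\{w\}$ for its atom at $w$, and
$$C_L(w)=\int(v-w)^+\,dL(v).$$
The convex order $L\preceq L'$ means equal mass, equal mean and $C_L\le C_{L'}$.

A signal is identified with the law $G\preceq F$ of its posterior mean $Y$. Its *reservation value* $U(G)$ solves $C_G(U)=c$. Its *effective value* $\min\{Y,U(G)\}$ has a law $L_G$ with $C_{L_G}=(C_G-c)^+$. An optimally searching consumer buys from the firm with the highest effective value [W, A, CDK]. As in [AW, §4], ties are broken uniformly.

A mixed strategy $\sigma$ induces the law $H=\int L_G\,d\sigma(G)$. We call $H$ an *equilibrium law* if $\sigma$ is a symmetric equilibrium.

The best previous results are the following.

* **Binary prior.** Au and Whitmeyer [AW, Theorem 4.3] prove that an equilibrium law exists, that it is unique unless $n=2$ and $\mu=1/2$, and that it makes payoffs linear in the effective value. For absolutely continuous priors, their §6 reports that pure equilibria have the maximal reservation value and that firms must otherwise randomize.
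* **Continuous priors, pure strategies.** Ding, Feng, Ho, Tang and Xu [DFHTX] give a necessary and sufficient condition for a pure symmetric equilibrium and identify it when it exists. They do not treat mixed strategies.
* **Neighbouring models.** The frictionless game ($c=0$) is solved in [AK, HKB], and [Wh] proves existence in related contests. The papers [L, DFQW] study a different model, in which the signal is realized before the visit.

To my knowledge, the existence, uniqueness and form of mixed equilibria were not known beyond the binary prior. One obstacle is that the laws a firm can induce are not described by a single convex-order constraint.

## 2. Results

Let $g(v)=v^{n-1}$. Let $\bar g(x,y)$ be its average on $[x,y]$, with $\bar g(x,x)=g(x)$. Against $n-1$ rivals with law $H$, an effective value $w$ and a law $L$ earn
$$\Pi_H(w)=\bar g\big(H(w-),H(w)\big),\qquad u(L;H)=\int\Pi_H\,dL .$$
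Note that $\int_{[0,w]}\Pi_H\,dH=\int_0^{H(w)}g$, so $u(H;H)=1/n$. Put
$$b=U(F),\qquad q=F(b),\qquad p=1-q,\qquad m=\mu-c,\qquad K=L_F .$$
Thus $0<p<1$, and $K$ is the prior capped at $b$, with mean $m$. Define
$$\mathcal K=\{L:L\preceq K\},\qquad \mathcal A=\{L\in\mathcal K:L\{b\}\ge p\},\qquad \mathcal B=\{L\in\mathcal K:L\{b\}=0\}.$$
With $K_0=F|_{[0,b]}$ we have $\mathcal A=\{L+p\delta_b:L\preceq K_0\}$.

A *reduced equilibrium* is a law $H=\alpha A+(1-\alpha)B$, with $\alpha\in[0,1]$, $A\in\mathcal A$ and $B\in\mathcal B$, such that
$$u(L;H)\le 1/n\quad\text{for all }L\in\mathcal A\cup\mathcal B .$$
This condition consists of two ordinary persuasion problems, with priors $K_0$ and $K$. It involves no choice of reservation value.

**Theorem 1.** Let $F$ be any prior.

(a) For every $n\ge2$, a reduced equilibrium exists, and every reduced equilibrium is an equilibrium law.

(b) For $n\ge3$ there is exactly one equilibrium law. It is therefore the unique reduced equilibrium, and it depends on $(F,c)$ only through $(K,p)$.

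(c) Let $n\ge2$ and let $H$ be a reduced equilibrium. If $H\{b\}\ge p$, a single signal induces $H$. If $H\{b\}<p$, no single signal does, and $H$ is induced by a mixed strategy of the following form, for some $\alpha<1$ and $0\le r<\bar w<\hat U\le b$.

* With probability $\alpha$, post one fixed signal with reservation value $b$.
* Otherwise draw $U$ from a positive density on $(\bar w,\hat U)$ and post a signal $G_U$ with reservation value $U$.

The signals $G_U$ agree on $[0,r]$, consist of at most three atoms above $r$, and increase with $U$ in the convex order. The function $H^{n-1}$ is affine on $[r,\hat U)$ and constant on $[\hat U,b)$.

Uniqueness comes from an inequality that does not involve the feasible set. It therefore also holds for any restricted menu of signals.

**Theorem 2.** For $n\ge3$ and any laws $H_1,H_2$ on $\mathbb R$,
$$u(H_1;H_2)+u(H_2;H_1)\ \ge\ \frac2n+\frac1n\sup_w|H_1(w)-H_2(w)|^n .$$

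Section 8 gives the closed form (Theorem 3). Section 9 shows that two conclusions of [AW] fail for three-point priors: global linearity of payoffs, and monotonicity of consumer surplus in $c$.

For $n=2$, uniqueness can fail already for a binary prior, and I do not classify all equilibria. Asymmetric equilibria and outside options are not treated.

## 3. Proof of Theorem 2

Break ties with independent uniform random variables. Let $W\sim H_1$, let $\xi$ be independent and uniform on $[0,1]$, and put $V_i=H_i(W-)+\xi H_i\{W\}$. Then $V_i$ is the conditional probability that $(W,\xi)$ beats one rival with law $H_i$, and $V_1$ is uniform. Hence $u(H_1;H_2)=EV_2^{n-1}$.

In a contest with one $H_2$-player and $n-1$ $H_1$-players, the winning probabilities sum to one. Hence $u(H_2;H_1)=1-(n-1)E[V_1^{n-2}V_2]$. Since $EV_1^{n-1}=1/n$,
$$u(H_1;H_2)+u(H_2;H_1)-\frac2n=E\big[g(V_2)-g(V_1)-g'(V_1)(V_2-V_1)\big].$$
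The bracket is nonnegative by convexity. When $V_2\ge V_1$ it is at least $(V_2-V_1)^{n-1}$, by the binomial theorem and $n\ge3$.

Suppose $x=H_1(w)<H_2(w)=y$. On the event $V_1>x$ we have $W>w$, so $V_2\ge y$. The expectation is therefore at least $\int_x^y(y-v)^{n-1}dv=(y-x)^n/n$. Exchanging $H_1$ and $H_2$ covers the other sign. ∎

## 4. Three lemmas

To *pool* part of a measure is to replace it by an atom of the same mass at its mean. Pooling lowers a measure in the convex order. We also use that $L\preceq\nu$ implies $L\{e\}\le\nu\{e\}$ at $e=\max\operatorname{supp}\nu$.

**Lemma 1.** (a) If $U(G)=b$, then $L_G\in\mathcal A$. Otherwise $L_G\in\mathcal B$.

(b) Suppose $L\in\mathcal K$ has mass at least $p$ at $U=\max\operatorname{supp}L$. Then $G=L-p\delta_U+p\delta_{U+c/p}$ is a signal with $U(G)=U$ and $L_G=L$. The map $L\mapsto G$ preserves $\preceq$.

*Proof.* (a) The law $L_G$ has mean $m$, and $(C_G-c)^+\le(C_F-c)^+$. So $L_G\in\mathcal K$. If $U(G)<b$, it has no atom at $b$. If $U(G)=b$, then $C_G\le C_F$ with equality at $b$, and comparing right derivatives gives $1-G(b)\ge p$.

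(b) The law $G$ has mean $\mu$. For $w\le U$ we have $C_G=C_L+c\le C_K+c=C_F$. For $w\ge U$,
$$C_G(w)=(c-p(w-U))^+\le(c-p(w-b))^+\le C_F(w),$$
because $c-p(w-b)$ is a supporting line of $C_F$. These formulas for $C_G$ give all the claims. ∎

The next lemma says that a sender can break every tie in its own favour, except at the top of its prior.

**Lemma 2.** Let $\nu$ be a finite measure on $[0,e]$ with $e\in\operatorname{supp}\nu$, and let $\psi:[0,e]\to[0,1]$ be nondecreasing. Put $\psi^+(w)=\psi(w+)$ for $w<e$, and $\psi^+(e)=\psi(e)$. Then
$$\sup_{L\preceq\nu}\int\psi\,dL=\sup_{L\preceq\nu}\int\psi^+dL .$$

*Proof.* Normalize $\nu$ to mass one. Fix $L\preceq\nu$ and $\varepsilon\in(0,1)$. Let $\rho$ be the restriction of $\varepsilon\nu$ to $\{e\}$ if $\nu\{e\}>0$, and to $[e-\varepsilon,e]$ otherwise. Let $\eta>0$ be its mass and $e'$ its mean. Put
$$T(w)=\frac{(1-\varepsilon)w+\eta e'}{1-\varepsilon+\eta},\qquad L'=(1-\varepsilon+\eta)\,L\circ T^{-1}+\varepsilon\nu-\rho .$$
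Jensen's inequality gives $L'\preceq(1-\varepsilon)L+\varepsilon\nu\preceq\nu$. Also $\int\psi\,dL'\ge(1-\varepsilon)\int\psi\circ T\,dL$, and $\psi\circ T\ge\psi^+$ on $[0,e')$.

If $\nu\{e\}>0$, then $e'=e=T(e)$. Otherwise $L\{e\}=0$ and $e'\to e$ as $\varepsilon\to0$. In both cases, letting $\varepsilon\to0$ proves the nontrivial inequality. ∎

**Lemma 3.** Let $0\le t\le x<y<1$, and put $\lambda=(x-t)+(1-y)$ and $\pi=(1-y)/\lambda$. If $\bar g(x,y)\ge\bar g(t,1)$, then
$$\bar g(x,y)\ge(1-\pi)g(x)+\pi g(y).$$

*Proof.* Call the right side $N$, and put $Q=\pi^2g'(y)-(1-\pi)^2g'(x)$. By hypothesis, $\bar g(x,y)$ is at least the average of $g$ on $[t,x]\cup[y,1]$. Bounding $g$ below on these two intervals by its tangents at $x$ and $y$ gives $\bar g(x,y)\ge N+\lambda Q/2$.

Now use the tangent at $x$ on the first fraction $1-\pi$ of $[x,y]$, and the tangent at $y$ on the rest. This gives $\bar g(x,y)\ge N-(y-x)Q/2$. One of the two bounds is at least $N$. ∎

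## 5. A compact auxiliary game

The set $\mathcal B$ is not closed. We replace it by $\mathcal K$, and let its draws lose ties at $b$ to draws from $\mathcal A$.

For $(\alpha,A,B)\in[0,1]\times\mathcal A\times\mathcal K$, put $H=\alpha A+(1-\alpha)B$ and $y=1-\alpha A\{b\}$. Define
$$\phi_A(w)=\begin{cases}\Pi_H(w),&w<b,\\ \bar g(y,1),&w=b,\end{cases}\qquad \phi_B(w)=\begin{cases}g(H(w)),&w<b,\\ \bar g(H(b-),y),&w=b.\end{cases}$$
Call the triple *stable* if $\int\phi_A\,dL\le1/n$ for all $L\in\mathcal A$ and $\int\phi_B\,dL\le1/n$ for all $L\in\mathcal K$.

**Lemma 4.** Let $(\alpha,A,B)$ be stable. If $\alpha>0$, then $\int\phi_A\,dA=1/n$. If $\alpha<1$, then $\int\phi_B\,dB=1/n$, $B$ has no atom below $b$, and $B\{b\}<p$.

*Proof.* We have
$$\alpha\int\phi_A\,dA+(1-\alpha)\int\phi_B\,dB=\frac1n+(1-\alpha)\int_{[0,b)}(g\circ H-\Pi_H)\,dB .$$
The last integrand is nonnegative, and it is positive at atoms of $H$. This proves everything except $B\{b\}<p$.

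If $\alpha<1$ and $B\{b\}\ge p$, then $B\in\mathcal A$ and $\phi_A(b)>\phi_B(b)$. Below $b$ the two functions agree $B$-almost everywhere. So $\int\phi_A\,dB>1/n$, a contradiction. ∎

**Proposition 5.** A stable triple exists.

*Proof.* We perturb the game and pass to a limit, in the spirit of [SZ]. In game $k$, a player chooses a measure $(\alpha A,(1-\alpha)B)$ on two copies of $[0,b]$, labelled A and B. An A-draw $w$ scores $w+\xi/k$ and a B-draw $w$ scores $w-\xi/k$, where the noises $\xi$ are independent and uniform on $(0,1)$. The highest score wins.

The strategy set is convex and weakly compact, and payoffs are continuous and multilinear. The Kakutani–Fan–Glicksberg theorem gives a symmetric equilibrium $(\alpha_k,A_k,B_k)$, with payoff $1/n$. Pass to a subsequence converging to $(\alpha,A,B)$.

Let $\psi_A(w)$ and $\psi_B(w)$ be the lower limits of the winning probabilities of an A-draw and a B-draw at $w$. They are nondecreasing. By Fatou's lemma, $\int\psi_A\,dL\le1/n$ on $\mathcal A$ and $\int\psi_B\,dL\le1/n$ on $\mathcal K$.

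We bound these functions below. Say that a draw *surely beats* another if it does so for all values of the noise. Suppose each rival is surely beaten with probability at least $v$. Suppose also that, with probability at least $v'\ge v$, he is either surely beaten or has the same label and no larger value. Conditioning on one's own noise shows that the winning probability is at least $\bar g(v,v')$.

A draw at $w$ surely beats all draws below $w-2/k$, and an A-draw at $b$ surely beats all B-draws. The portmanteau theorem therefore gives
$$\psi_A(w+),\ \psi_B(w+)\ge g(H(w))\quad(w<b),\qquad \psi_A(b)\ge\phi_A(b),\qquad\psi_B(b)\ge\phi_B(b).$$
Lemma 2 with $\nu=K$ now gives the required inequality for $\phi_B$.

Let $e=\max\operatorname{supp}K_0$. Laws in $\mathcal A$ are carried by $[0,e]\cup\{b\}$. If $e<b$, they all give $[0,e]$ mass exactly $q$, so the same bound yields
$$\psi_A(e)\ge\bar g\big(H(e-),\,H(e-)+\alpha A\{e\}\big).\tag{1}$$
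Let $\chi(w)=\psi_A(w+)$ for $w<e$, and let $\chi=\psi_A$ at $e$ and $b$. Lemma 2 with $\nu=K_0$ gives $\int\chi\,dL\le1/n$ on $\mathcal A$. Moreover $\chi\ge\phi_A$ on $[0,e]\cup\{b\}$, except possibly at $e$ when $e<b$ and $(1-\alpha)B\{e\}>0$.

In that exceptional case, consider $\alpha\int\chi\,dA+(1-\alpha)\int\phi_B\,dB$, which is at most $1/n$. By (1), the point $e$ contributes strictly more than $\int_{H(e-)}^{H(e)}g$. The other points contribute at least their share of $\int\Pi_H\,dH=1/n$. So the sum exceeds $1/n$, and the exceptional case cannot occur. ∎

## 6. The upper tail of a stable triple

This section contains the main step. Inequality (2) below is what will allow $B$ to be implemented by signals.

**Proposition 6.** Let $(\alpha,A,B)$ be stable with $\alpha<1$. Then $B\{b\}=0$. Moreover, $(A,B)$ can be chosen, without changing $H$ or $A\{b\}$, so that the following hold for some $r<\hat U\le b$ and $a\in[p,K\{b\}]$.

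(i) $H=(1-\alpha)B$ as measures on $(r,b)$, and $B(\hat U)=1$.

(ii) $g\circ H$ is affine and strictly increasing on $[r,\hat U)$.

(iii) $C_B(r)\le a(b-r)$.

(iv) If $M=1-B(r)$ and $\bar w$ is the mean of $B$ conditional on exceeding $r$, then
$$M\,\frac{\bar w-r}{\hat U-r}\ge a .\tag{2}$$

*Proof.* Steps 1–3 find $r$ and $a$ with the following properties. The measure $\alpha A$ vanishes on $(r,b)$, $B$ charges every right neighbourhood of $r$, $C_B<C_K$ on $(r,b)$, (iii) holds, and, with $x=H(r)$,
$$M\big(\bar g(x,y)-g(x)\big)\ge a\big(g(y)-g(x)\big).\tag{3}$$
Whenever $\alpha A$ vanishes on $(r,b)$, Lemma 4 and the definition of $\phi_B$ give
$$y-x=(1-\alpha)M,\qquad\int_{(r,b]}\phi_B\,dB=M\bar g(x,y).\tag{4}$$

**Step 1: choosing $(A,B)$ when $\alpha>0$.** Put $a=A\{b\}$. A *split* is a pair $(A',B')\in\mathcal K^2$ with $\alpha A'+(1-\alpha)B'=H$ and $A'\{b\}=a$. All splits have the same $\phi_A$ and $\phi_B$, so all are stable.

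The splits form a compact set, because weak convergence of measures bounded by $H/\alpha$ implies setwise convergence. Choose a split $(A,B)$ minimizing $\int|D|$, where $D=C_A-C_B$. Then $D$ vanishes outside $(0,b)$, $D'(w+)=A(w)-B(w)$, and
$$C_A=C_H+(1-\alpha)D,\qquad C_B=C_H-\alpha D.$$
Since $C_H\le C_K$, replacing $D$ by any function lying pointwise between $0$ and $D$ keeps both expressions at most $C_K$.

As $B\{b\}<a$, the function $D$ is positive just left of $b$. Let $z$ be its last zero in $[0,b)$. Then $A(z)\ge B(z)$.

*Claim: no $v\in(z,b)$ has both $B((z,v))>0$ and $A((v,b))>0$.*

Suppose $v$ does. Choose compact intervals $J_B\subset(z,v)$ and $J_A\subset(v,b)$ charged by $B$ and $A$ respectively. Let $\rho_B,\rho_A$ be the normalized restrictions, with means $v_B<v_A$. Choose $s\in(z,\min J_B)$ with $D'(s+)>0$. The right tangent line $\ell$ of $D$ at $s$ is positive on $[s,\infty)$. Define $\Delta=D$ on $(-\infty,s]$, and for $w\ge s$ put
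$$\Delta(w)=\ell(w)-\frac{\ell(v_A)}{v_A-v_B}\int(w-w')^+d\rho_B(w')+\frac{\ell(v_B)}{v_A-v_B}\int(w-w')^+d\rho_A(w').$$
Then $\Delta=0$ beyond $\max J_A$. It is convex on $[v,\infty)$ and concave on $[s,v]$, so $\Delta\ge0$ on $[s,\infty)$. Since $D$ is bounded away from zero on $[s,\max J_A]$, the function $D-\varepsilon\Delta$ lies between $0$ and $D$ for small $\varepsilon>0$.

The measure $\Delta''$ equals $(A-B)|_{[0,s]}$, minus a positive multiple of $\rho_B$, plus a positive multiple of $\rho_A$. Hence $A-(1-\alpha)\varepsilon\Delta''$ and $B+\alpha\varepsilon\Delta''$ are nonnegative for small $\varepsilon$. They form a split with difference $D-\varepsilon\Delta$. This contradicts minimality and proves the claim.

Put $t=B(z)$ and $r=\inf\{w>z:B(w)>t\}$. Since $1-t\ge1-A(z)\ge a>B\{b\}$, we have $r<b$. Since $B$ is atomless below $b$, we have $M=1-t$. By the claim, $A((r,b))=0$. Thus $C_B(r)\le C_A(r)=a(b-r)$, and $C_B<C_A\le C_K$ on $(r,b)$.

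**Step 2: inequality (3) when $\alpha>0$.** First, $H(z-)\ge t$. Otherwise, replacing $D$ by $0$ to the left of $z$ gives the split
$$H|_{[0,z)}+(A(z)-H(z-))\delta_z+A|_{(z,b]},\qquad H|_{[0,z)}+(t-H(z-))\delta_z+B|_{(z,b]}.$$
Its second member has an atom at $z$, contrary to Lemma 4. It follows that $\Pi_H(z)\ge\bar g(t,H(z))$.

Next consider the deviation
$$L=B|_{[0,z]}+(A(z)-t)\delta_z+A|_{(z,b]}.$$
Because $D(z)=0$, the function $C_L$ equals $C_B$ to the left of $z$ and $C_A$ to the right. So $L\in\mathcal A$, and optimality of $A$ gives
$$\int_{[0,z]}\Pi_H\,dB+(A(z)-t)\Pi_H(z)\le\int_{[0,z]}\Pi_H\,dA .$$
Multiply by $\alpha$ and add $(1-\alpha)\int_{[0,z]}\Pi_H\,dB$. Since $\alpha(A(z)-t)=H(z)-t$, we obtain
$$\int_{[0,z]}\Pi_H\,dB\le\int_0^{H(z)}g-(H(z)-t)\Pi_H(z)\le\int_0^tg .$$
The left side equals $\int_{[0,r]}\phi_B\,dB$, while $\int\phi_B\,dB=\int_0^1g$. So (4) gives $\bar g(x,y)\ge\bar g(t,1)$. Lemma 3 applies with $\lambda=\alpha M$ and $\pi=a/M$, and yields (3).

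**Step 3: the case $\alpha=0$.** Here $H=B$ and $y=1$. Put $a=p$. The function $p(b-w)-C_B(w)$ equals $pb-m\le0$ at $0$ and is positive just left of $b$. Let $z$ be its last zero in $[0,b)$, and define $t$ and $r$ as in Step 1.

The right derivative at $z$ gives $1-t\ge p$, so again $r<b$ and $M=1-t$. We have $C_B(w)<p(b-w)\le C_K(w)$ on $(r,b)$, and (iii) holds. The law
$$L=B|_{[0,z]}+(M-p)\delta_z+p\delta_b$$
has $C_L=C_B$ to the left of $z$ and $C_L(w)=p(b-w)$ on $[z,b]$. So $L\in\mathcal A$. The inequality $\int\phi_A\,dL\le\int\phi_B\,dB$ is exactly (3).

**Step 4: $B\{b\}=0$.** Suppose not, and fix $w\in(r,b)$. Pool a little mass from just above $r$ with a little mass from $b$, so as to form an atom at $w$. This keeps $B$ in $\mathcal K$, so optimality gives
$$\phi_B(w)-g(x)\le\frac{w-r}{b-r}\big(\phi_B(b)-g(x)\big).$$
Integrate against $B$ over $(r,b]$, using (4) and (iii):
$$M\big(\bar g(x,y)-g(x)\big)\le a\big(\phi_B(b)-g(x)\big)<a\big(g(y)-g(x)\big).$$
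This contradicts (3).

**Step 5: linearity.** This is the usual argument from the frictionless game. Let $S=\operatorname{supp}B\cap(r,b)$ and $\hat U=\sup S$. Take $w_1<w_2<w_3$ in $S$, and let $\rho_i$ be the normalized restrictions of $B$ to small neighbourhoods of these points. Choose $\lambda\in(0,1)$ so that $\zeta=\lambda\rho_1+(1-\lambda)\rho_3-\rho_2$ has zero first moment.

The function $C_\zeta$ is supported in a compact subset of $(r,b)$, where $C_B<C_K$. So $B\pm\varepsilon\zeta\in\mathcal K$ for small $\varepsilon$, and therefore $\int\phi_B\,d\zeta=0$. Shrinking the neighbourhoods shows that $g\circ H$, which is continuous on $[r,b)$, is affine on $S$.

Its slope is positive because $H(w_1)<H(w_3)$. Since $H$ would be constant across any gap of $S$, there are no gaps. This proves (i) and (ii).

Finally, the affine function takes the values $g(x)$, $\bar g(x,y)$ and $g(y)$ at $r$, $\bar w$ and $\hat U$ respectively. So (3) becomes (2). ∎

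## 7. Proof of Theorem 1

**Stable triples give reduced equilibria.** By Proposition 6, a stable triple has $(1-\alpha)B\{b\}=0$. Hence $y=H(b-)$ and $\phi_A=\Pi_H$. Also $\phi_B\ge\Pi_H$ on $[0,b)$. So $H$ is a reduced equilibrium, and one exists by Proposition 5.

**Reduced equilibria give stable triples.** Let $H=\alpha A+(1-\alpha)B$ be a reduced equilibrium. Again $\phi_A=\Pi_H$. Put $\psi=\Pi_H$ on $[0,b)$ and $\psi(b)=\psi(b-)$.

If $L\in\mathcal K$ has an atom at $b$, pool that atom with $\varepsilon L|_{[0,b)}$. The result lies in $\mathcal B$. Letting $\varepsilon\to0$ shows that $\int\psi\,dL\le1/n$ on all of $\mathcal K$. Since $\psi^+=\phi_B$, Lemma 2 gives stability.

**Implementation.** Every law in $\mathcal A$ is induced by a signal, by Lemma 1(b). This covers the case $H\{b\}\ge p$. Suppose $H\{b\}<p$. Then $\alpha<1$, and it remains to induce the law $B$ of Proposition 6. We use nested two-point laws, as in [AW, Lemma 4.2].

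Write $B=B|_{[0,r]}+M\beta$. By (i) and (ii), $\beta$ has a density on $(r,\hat U)$ proportional to $(w-w_0)^{-d}$, where $w_0\le r$ and $d=(n-2)/(n-1)$. For $U\in(\bar w,\hat U]$, define $\gamma(U)\in[r,\bar w)$ by
$$\int_{\gamma(U)}^U(w-\bar w)\,d\beta(w)=0 .$$
The function $\gamma$ is a decreasing bijection, with $\gamma(\hat U)=r$. Put
$$\theta(U)=\frac{\bar w-\gamma(U)}{U-\gamma(U)},\qquad\beta_U=(1-\theta(U))\delta_{\gamma(U)}+\theta(U)\delta_U,\qquad\Lambda(dU)=\frac{\beta(dU)}{\theta(U)}\ \text{ on }(\bar w,\hat U).$$
By its definition, $\gamma$ carries the measure $(U-\bar w)\beta(dU)$ to $(\bar w-w)\beta(dw)$. It follows that $\int\beta_U\,d\Lambda=\beta$. In particular, $\Lambda$ is a probability measure with a positive density.

The number $\theta(U)$ is the mean of $\beta$ conditioned on $[\gamma(U),U]$ and rescaled to $[0,1]$. The rescaled density is proportional to $(\kappa+v)^{-d}$, where
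$$\kappa=\frac{\gamma(U)-w_0}{U-\gamma(U)}$$
decreases in $U$. For $\kappa'>\kappa$, the likelihood ratio $\big((\kappa+v)/(\kappa'+v)\big)^d$ is nondecreasing in $v$. So the mean is nondecreasing in $\kappa$. By (2),
$$M\theta(U)\ge M\theta(\hat U)\ge a\ge p.\tag{5}$$

Let $B_U=B|_{[0,r]}+M\beta_U$. For $w\le r$ we have $C_{B_U}=C_B$. For $w\in[r,b]$, convexity and (iii) give
$$C_{B_U}(w)\le a(b-w)\le C_K(w).$$
Thus $B_U\in\mathcal K$. By (5) and Lemma 1(b), $B_U$ is induced by a signal $G_U$ with reservation value $U$. Since $\int B_U\,d\Lambda=B$, the strategy in (c) induces $H$. The $\beta_U$ increase in the convex order, hence so do the $G_U$.

**Conclusion.** By Lemma 1(a), every deviation lies in $\mathcal A\cup\mathcal B$. So $H$ is an equilibrium law, which proves (a).

If $H_1$ and $H_2$ are equilibrium laws, then $u(H_1;H_2)\le1/n$ and $u(H_2;H_1)\le1/n$. Theorem 2 gives (b).

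It remains to exclude a single signal in (c). If $0<H\{b\}<p$, Lemma 1(a) does so. If $H\{b\}=0$, then $H=B$ is atomless, whereas every $L_G$ has an atom at $U(G)$. ∎

## 8. A closed form

Define
$$\tau(\alpha)=q\,\bar g(0,\alpha q)+p\,\bar g(1-\alpha p,1),\qquad\alpha_0=\min\{\alpha\in[0,1]:\tau(\alpha)\le1/n\}.$$
The function $\tau$ is convex, strictly so for $n\ge3$. It satisfies $\tau(0)=p$, $\tau(1)=1/n$ and $\tau'(1)=q^{n-1}-1/n$. The number $\alpha_0$ is the probability of full disclosure in [AW, Lemma 4.1], with $p$ in place of $\mu$.

Let $\alpha_1$ be the least $\alpha\in[0,1]$ with $\bar g(1-\alpha p,1)\le b/(nm)$, or $1$ if there is none.

Let $m_0$ be the mean of $K_0/q$, so that $m=qm_0+pb$, and put $r_0=nm_0$. Let $R$ have distribution function $(w/r_0)^{1/(n-1)}$ on $[0,r_0]$, with $R=\delta_0$ if $m_0=0$. Put $A^\circ=qR+p\delta_b$, which has mean $m$. We assume
$$F\{b\}=0\quad\text{and}\quad A^\circ\preceq K.\tag{C}$$

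We use the standard *cut criterion*: if $L$ and $L'$ have equal means, and $L(w)-L'(w)$ is first $\le0$ and then $\ge0$, then $L\preceq L'$. Given $F\{b\}=0$, each of the following implies (C).

* *$F^{n-1}$ is concave on $[0,b]$.* Then $(F/q)^{n-1}\ge w/b$, so $r_0\le b$, and the cut criterion applies.
* *$F(0)\ge(1-1/n)q$.* Pooling the top fraction $1/n$ of $K_0$ gives a measure on $\{0,r_0\}$, which dominates $qR$.

**Theorem 3.** Assume (C). Put $\alpha=\max\{\alpha_0,\alpha_1\}$, $x=\alpha q$ and $y=1-\alpha p$. The following $H$ is an equilibrium law, and the only one if $n\ge3$. It has an atom $\alpha p$ at $b$, and on $[0,b)$:

1. If $\alpha=1$, then $H=A^\circ$.
2. If $\alpha_1<\alpha_0<1$, then $H(w)^{n-1}=\min\{g(x)w/r_0,\ \ell(w),\ g(y)\}$. Here $\ell$ is the line through $(r_0,g(x))$ and $(m,1/n)$, and the first term is omitted if $r_0=0$.
3. If $\alpha_0\le\alpha_1<1$, then $H(w)^{n-1}=\min\{w/(nm),\ g(y)\}$.

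For the binary prior, $m_0=0$ and $\alpha=\alpha_0$, and this is the formula of [AW].

*Proof.* We check that $H$ is a reduced equilibrium. In cases 1 and 2 we have $\tau(\alpha)=1/n$, which can be written as
$$\frac qn\Big(g(x)-\frac{m_0}m\Big)=p\Big(\frac b{nm}-\bar g(y,1)\Big).\tag{6}$$
In these two cases every $L\in\mathcal A$ earns at most $\tau(\alpha)$. For $r_0>0$ this follows from $\Pi_H(w)\le g(x)w/r_0$ on $[0,b)$. For $r_0=0$ it holds because $\mathcal A=\{A^\circ\}$.

*Case 1.* By Jensen's inequality, a law in $\mathcal B$ earns at most $g(q)\min\{m/r_0,1\}$. If $\alpha_0=1$, then $\tau'(1)\le0$, so $g(q)\le1/n$. If $\alpha_1=1$, then (6) gives $g(q)\le m_0/m$. Either way the payoff is at most $1/n$.

*Case 2.* The identity $\alpha\tau(\alpha)+(1-\alpha)\bar g(x,y)=1/n$ gives $\bar g(x,y)=1/n$. Together with (6), this gives $m_0/m<g(x)<1/n$. So $r_0<m$, and $\ell$ has positive slope and intercept.

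Let $\ell(\hat U)=g(y)$. Lemma 3 with $t=0$ gives $m\ge qr_0+p\hat U$, so $\hat U\le b$. Then $H=\alpha A^\circ+(1-\alpha)B$, where $B$ is atomless and carried by $[r_0,\hat U]$.

Since $\int\ell\,dB=\bar g(x,y)=\ell(m)$, the law $B$ has mean $m$. The cut criterion gives $B\preceq A^\circ$, so $B\in\mathcal B$. Finally, every law in $\mathcal B$ earns at most $\ell(m)=1/n$.

*Case 3.* Here $\Pi_H(w)\le w/(nm)$ on $[0,b]$, with equality $H$-almost everywhere. So $H$ has mean $m$, and no law in $\mathcal K$ earns more than $1/n$. It remains to decompose $H$.

On $[0,b)$, the function $(A^\circ)^{n-1}$ is concave and $A^\circ\le q$. The cut criterion therefore gives $L\preceq A^\circ$ for any law $L$ on $[0,b]$ with mean $m$ such that $L^{n-1}$ vanishes at $0$ and is convex until $L$ reaches $q$. If $\alpha=0$, this shows that $H\in\mathcal B$.

Let $\alpha>0$. Write $H[s,s']$ for the part of $H$ between quantiles $s$ and $s'$. For $t\in[0,q]$, put $x_t=t+\alpha(q-t)$ and
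$$A_t=H[0,t]+\frac{H[t,x_t]+H[y,1]}\alpha,\qquad B_t=H[0,t]+\frac{H[x_t,y]}{1-\alpha}.$$
These are probability measures with $\alpha A_t+(1-\alpha)B_t=H$. The payoff $u(A_t;H)$ is continuous in $t$. It equals $\tau(\alpha)\le1/n$ at $t=0$, and $\int_0^qg+p\,\bar g(y,1)\ge1/n$ at $t=q$. Choose $t$ where it equals $1/n$. Then $A_t$ has mean $m$, and so does $B_t$.

Until it reaches $q$, the distribution function of $A_t$ is $\max\{H,\ t+(H-t)/\alpha\}$. Its $(n-1)$th power is convex, because $w\mapsto\big((w^{1/(n-1)}-\kappa)^+\big)^{n-1}$ is convex for $\kappa\ge0$. So $A_t\preceq A^\circ$. The cut criterion also gives $B_t\preceq A_t$. Hence $A_t\in\mathcal A$ and $B_t\in\mathcal B$. ∎

## 9. Consequences

A *frictionless equilibrium* for a prior $\nu$ is a law $H\preceq\nu$ with $u(L;H)\le1/n$ for all $L\preceq\nu$. For $n\ge3$ there is at most one, by Theorem 2.

**Corollary.** Let $n\ge3$, let $F$ be any prior, and let $H$ be the equilibrium law.

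(a) $H\{b\}\ge\alpha_0p$. In particular, a pure symmetric equilibrium exists whenever $q^{n-1}\le1/n$.

(b) $H\{b\}=0$ if and only if $K$ has a frictionless equilibrium with no atom at $b$. In that case the two laws coincide.

(c) Suppose $F$ has bounded support and no atom at its top. As $c\to0$, $H$ converges weakly to the frictionless equilibrium for $F$. So for bounded priors, the discontinuity at $c=0$ in [AW, Proposition 5.1] requires an atom at the top.

*Proof.* (a) Write $H=\alpha A+(1-\alpha)B$ as a reduced equilibrium. If $\alpha=0$, then $1/n\ge u(K;H)\ge p=\tau(0)$. If $\alpha>0$, the measure $\alpha A$ fills the top $\alpha p$ quantiles of $H$, and its remaining mass ranks no lower than the bottom $\alpha q$ quantiles. So $1/n=u(A;H)\ge\tau(\alpha)$. In both cases $\alpha\ge\alpha_0$. If $q^{n-1}\le1/n$, strict convexity of $\tau$ gives $\alpha_0=1$.

(b) If $H\{b\}=0$, the associated stable triple has $\phi_B\ge\Pi_H$ on $[0,b]$, so $H$ is a frictionless equilibrium for $K$. Conversely, a frictionless equilibrium lying in $\mathcal B$ is a reduced equilibrium.

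(c) Any limit point $H_0$ satisfies $H_0\preceq F$. For a fixed signal $G$, the effective value converges to the posterior mean as $c\to0$. Fatou's lemma gives $\int g(H_0(w-))\,dG\le1/n$. No signal has an atom at the top of $F$, so Lemma 2 gives $u(G;H_0)\le1/n$ for all $G\preceq F$. ∎

Both examples below have $n=3$ and satisfy $F(0)\ge\frac23q$.

**Example 1: linearity fails.** Let $F=0.5\,\delta_0+0.1\,\delta_{0.1}+0.4\,\delta_1$ and $c=0.2$. Then $b=1/2$, $p=2/5$, $m=0.21$, $r_0=1/20$ and $\alpha_1<\alpha_0=5/7$.

The payoff $H^2$ has slope $180/49$ on $[0,1/20]$ and slope $275/294$ on $[1/20,439/1100]$. The remaining mass, $2/7$, lies at $1/2$. So the payoff has a concave kink inside the support. This cannot happen in the binary model, where the payoff is linear there, or in the pure equilibria of [DFHTX], where it is convex.

**Example 2: a higher search cost can help the consumer.** Consumer surplus is the expected highest effective value, $\int_0^b(1-H^n)$ [CDK, Corollary 1]. For binary priors it decreases in $c>0$ [AW, Corollary 4.4].

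Let $F=\frac12\delta_0+\frac14\delta_{0.98}+\frac14\delta_1$. For $0<c<0.005$ we have $p=1/4$ and $r_0=0.98$. Also $\bar g(3/4,1)=37/48>b/(3m)$, so $\alpha_1=1$ and $H=A^\circ$. Surplus is then less than
$$1-\tfrac{27}{64}\cdot\tfrac25\cdot0.98<0.835 .$$
For $c=0.01$ we have $b=0.97$, $p=1/2$ and $\alpha_0=1$. Then $H=\frac12(\delta_0+\delta_b)$, and surplus is $\frac78\cdot0.97>0.848$.

## References

[A] M. Armstrong, Ordered consumer search, *Journal of the European Economic Association* 15 (2017).

[AK] P. H. Au and K. Kawai, Competitive information disclosure by multiple senders, *Games and Economic Behavior* 119 (2020).

[AW] P. H. Au and M. Whitmeyer, Attraction versus persuasion: information provision in search markets, *Journal of Political Economy* 131 (2023), 202–245. Numbering follows arXiv:1802.09396.

[CDK] M. Choi, A. Y. Dai and K. Kim, Consumer search and price competition, *Econometrica* 86 (2018).

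[DFHTX] B. Ding, Y. Feng, C.-J. Ho, W. Tang and H. Xu, Competitive information design for Pandora's box, *SODA* 2023; arXiv:2103.03769.

[DFQW] Z. Du, H. Fu, Y. Qin and Z. Wang, Algorithmic information design for searchers with uncertain alternatives, arXiv:2606.03527.

[HKB] I. Hwang, K. Kim and R. Boleslavsky, Competitive advertising and pricing, working paper (2019).

[L] C. Lyu, Information design for selling search goods and the effect of competition, *Journal of Economic Theory* (2023).

[SZ] L. Simon and W. Zame, Discontinuous games and endogenous sharing rules, *Econometrica* 58 (1990).

[W] M. Weitzman, Optimal search for the best alternative, *Econometrica* 47 (1979).

[Wh] M. Whitmeyer, Distributional competition, arXiv:2601.22112.
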